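\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\sgn}{sgn}

\title[The sign transition for directed polymers]{Macroscopic atoms and the sign transition for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider directed polymers whose weights can be negative, and ask whether the partition function keeps a preferred sign when negative weights are rare. This is the sign transition problem of Nguyen, Spivak and Shklovskii. For weights with a positive density, we prove the prediction of Kim and Huse: a small concentration of negative weights makes the sign unbiased (in Ces\`aro mean) if the polymer without signs is below its critical temperature, and does not if it is above. In particular, the critical concentration is zero in dimensions $1+1$ and $2+1$.

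\bigskip

\noindent\textit{MSC: 60K37; 82B44}

\bigskip

\noindent\textit{Keywords:} Directed polymers, signed weights, sign transition, localization.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is a model proposed in 1985 by Nguyen, Spivak and Shklovskii (\cite{NSS}) for hopping conduction in disordered insulators. The tunnelling amplitude of an electron is written as a sum, over directed paths, of products of independent real weights, a fraction $q$ of which are negative. They predicted a \emph{sign transition}: below a critical concentration $q_c>0$, the amplitude should be more often positive than negative at all distances, and above $q_c$ its two signs should become equally likely. The two phases respond differently to a magnetic field. Whether $q_c>0$ has been debated ever since (see for instance \cite{MK}). Kim and Huse (\cite{KH}) argued that sign order is unstable whenever the underlying polymer is in its pinned phase, which is always the case in dimensions $1+1$ and $2+1$. Baldwin, Laumann and Spivak (\cite{BLS}) also found it unstable in dimension $1+1$, but gave evidence that $q_c>0$ in dimension $2+1$.

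On the mathematical side, polymers with complex weights were analysed on trees by Derrida, Evans and Speer (\cite{DES}). We know of no rigorous result on the loss of the sign on the lattice. For positive weights, much is known. There is a diffusive phase in transverse dimension $d\geq3$ (\cite{IS},\cite{Bo},\cite{CY}), and the endpoint has atoms when the quenched free energy is smaller than the annealed one (\cite{CH},\cite{CSY}). These localization results are proved by taking the logarithm of a positive martingale. Vargas (\cite{Va}) found a way to do without it. Each increment of the free energy has the form $\ln\sum_i\lambda_iX_i$ with fresh variables $X_i$. By concavity it is never very small on average, and it is large as soon as part of the mass of $(\lambda_i)$ is spread out. An upper bound on the free energy therefore forces the mass onto atoms. He deduced pure atomicity for heavy tailed environments; Bates and Chatterjee (\cite{BC}) later obtained it in the whole low temperature phase.

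Here we apply Vargas's argument to signed weights, where there is no positive martingale either, and use it to decide whether $q_c>0$ (theorem \ref{th:tr}). We insert a long block of fresh environment in the middle of the polymer and compare the increments of a sum of moduli of amplitudes. This gives pure atomicity at interior times (theorem \ref{th:at}). Two more steps lead from atoms to signs (theorem \ref{th:sg}). Ramsey's theorem provides times along which the amplitude splits into a few terms, each a product of independent factors. The sign of such a term is a product of many independent signs, so it is almost symmetric. Besides Vargas's argument, we borrow the cavity principle of adding variables to a large system (\cite{ASS},\cite{BC}), the local modifications of percolation theory (\cite{NS}), and a finite form of the law of large numbers for contractable sequences (\cite{RN}).

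Section 2 defines the model, sign order and atoms. Section 3 contains the statements, and remark \ref{rem:open} says what they leave open. The proofs occupy sections 4 to 6.

\section{The model and definition of sign order}

\subsection{The model}

We write $P_{s,x}$ for the law (and the expectation) of the simple random walk $\omega$ on $\Z^d$, $d\geq1$, started from $x$ at time $s$, and $P=P_{0,0}$. The weights $(X(t,x))_{(t,x)\in\N\times\Z^d}$ are independent copies, under a probability $Q$, of a real random variable $X$. A pair $v=(t,x)$ is a \emph{site}, $X_v$ is its weight, and the sites with a given $t$ form a \emph{layer}.

\medskip
\textbf{Assumptions}:
\begin{equation}\label{eq:h1}
X\text{ has a bounded density $f$, and $f>0$ almost everywhere on }\R,
\end{equation}
\begin{equation}\label{eq:h2}
Q(|X|^\alpha)<\infty\quad\text{for some given }\alpha\in\,]0,1].
\end{equation}

For $s<t$, the amplitude from $(s,x)$ to $(t,y)$ is
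\[
G_{s,t}(x,y)=P_{s,x}\Big(1_{\omega_t=y}\prod_{s<j<t}X(j,\omega_j)\Big).
\]
For even $L$, we set $G_L=G_{0,L}(0,0)$. The partition function is
\[
Z_n=\sum_yG_{0,n}(0,y)g(y),
\]
where $g\equiv1$ (\emph{free endpoint}) or $g=1_{\{0,e_1\}}$ (\emph{pinned endpoint}). Here $e_1$ is a neighbour of $0$, so exactly one of these two points can be reached at time $n$. Unless otherwise stated, everything below applies to both choices. By (\ref{eq:h1}), a nonzero polynomial in the weights is almost surely nonzero. We can therefore define a signed measure of total mass $1$ on paths:
\[
\mu_n(d\omega)=\frac{1}{Z_n}\,g(\omega_n)\prod_{0<j<n}X(j,\omega_j)\,P(d\omega).
\]

\subsection{Definition of sign order and of $\epsilon$-atoms}

\begin{definition}
The model has sign order if $\liminf_nQ(\sgn Z_n)>0$. It has sign disorder (in Ces\`aro mean) if
\[
\frac1M\sum_{n=1}^M|Q(\sgn Z_n)|\underset{M\to\infty}{\longrightarrow}0.
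\]
\end{definition}

Sign disorder means that $Q(Z_n>0)\to1/2$ along a set of integers of density one. It excludes sign order.

Following \cite{Va}, we call $\epsilon$-atoms of a probability $\pi$ on a countable set the points of mass at least $\epsilon$. The mass outside the $\epsilon$-atoms is
\[
\rho^\epsilon(\pi)=\sum_x\pi(x)1_{\pi(x)<\epsilon}.
\]
Since $\mu_n$ is signed, we apply this notion to the following probabilities. For $J=(t_1,\dots,t_k)$ with $0<t_1<\dots<t_k<n$ and $\bx=(x_1,\dots,x_k)$, let
\[
c_{n,J}(\bx)=G_{0,t_1}(0,x_1)G_{t_1,t_2}(x_1,x_2)\cdots\sum_yG_{t_k,n}(x_k,y)g(y).
\]
These coefficients do not depend on the layers $t_1,\dots,t_k$, and
\begin{equation}\label{eq:exp}
Z_n=\sum_\bx c_{n,J}(\bx)\prod_{l=1}^kX(t_l,x_l).
\end{equation}
We set
\[
\cN_{n,J}=\sum_\bx|c_{n,J}(\bx)|^\alpha,\qquad\pi_{n,J}(\bx)=|c_{n,J}(\bx)|^\alpha/\cN_{n,J},
\]
and denote by $\pi_{n,J}^l$ the law of $x_l$ under $\pi_{n,J}$. When $J$ is a single time $t$, $\pi_{n,t}(x)$ is proportional to $|\partial Z_n/\partial X(t,x)|^\alpha$.

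\section{Results}

\subsection{Existence of the free energy}

Let $\kappa_\alpha=\frac12Q(|X-X'|^\alpha)$, where $X'$ is an independent copy of $X$.

\begin{theorem}\label{th:fe}
The following limits along even integers exist and are finite:
\[
p=\lim_{L\to\infty}\frac1LQ(\ln|G_L|),\qquad\Lambda(\alpha)=\lim_{L\to\infty}\frac1L\ln Q(|G_L|^\alpha).
\]
Moreover $\frac1n\ln|Z_n|\to p$, $Q$-a.s.\ and in $L^1(Q)$. We have $\alpha p\leq\Lambda(\alpha)$ and
\begin{equation}\label{eq:low}
\Lambda(\alpha)\geq\ln\kappa_\alpha-\alpha\ln(2d),\qquad\Lambda(1)\geq\ln|Q(X)|\ \text{ if }Q(|X|)<\infty.
\end{equation}
\end{theorem}

\subsection{Strong localization and loss of the sign}

For signed weights, the role of the low temperature condition is played by
\begin{equation}\label{eq:gap}
\alpha p<\Lambda(\alpha).
\end{equation}

\begin{theorem}\label{th:at}
Assume (\ref{eq:gap}). For every $\delta>0$ there is $\epsilon>0$ such that
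\[
\limsup_{M\to\infty}\binom M2^{-1}\sum_{1\leq t<n\leq M}Q\big(\rho^\epsilon(\pi_{n,t})>\delta\big)\leq\delta.
\]
\end{theorem}

\begin{theorem}\label{th:sg}
In every dimension, condition (\ref{eq:gap}) implies sign disorder.
\end{theorem}

A first consequence concerns weights of infinite mean, as in \cite{Va}.

\begin{corollary}\label{co:and}
Suppose that $Q(|X|)=\infty$ and that $Q(|X|^\alpha)<\infty$ for all $\alpha\in\,]0,1[$. Then there is sign disorder in every dimension.
\end{corollary}

\proof
By Fatou's lemma, $\kappa_\alpha\to\infty$ as $\alpha\uparrow1$. Since $p$ is finite, (\ref{eq:low}) gives (\ref{eq:gap}) for $\alpha$ close to $1$.
\qed

\medskip
The corollary covers the forward scattering approximation of the Anderson model, $X=1/(V-E)$, for a Gaussian or Cauchy potential $V$ and every energy $E$.

\subsection{The sign transition}\label{ss:tr}

We now fix the law of the modulus of the weights and vary the concentration of negative signs. Let
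\begin{equation}\label{eq:mod}
X=\sigma e^{\beta\eta},\qquad Q(\sigma=-1)=q=1-Q(\sigma=1),
\end{equation}
where $\beta>0$ and $\sigma,\eta$ are independent. We suppose that $\eta$ has a positive density $h$ with $\sup_te^{a|t|}h(t)<\infty$ for every $a$; for example, $\eta$ may be Gaussian. For $q\in\,]0,1[$, assumptions (\ref{eq:h1}) and (\ref{eq:h2}) hold with $\alpha=1$.

Let $\lambda(\beta)=\ln Q(e^{\beta\eta})$. For the polymer without signs ($q=0$) and with free endpoint, let $p_+(\beta)$ be the free energy and $W_n^\beta=Z_n/Q(Z_n)$. We use the following known facts about it.
\begin{enumerate}
\item[(F1)] There is $\beta_c\in[0,\infty[$ such that $p_+(\beta)<\lambda(\beta)$ if and only if $\beta>\beta_c$ (\cite{CSY},\cite{CY}). One has $\beta_c=0$ for $d=1$ (\cite{CV}) and $d=2$ (\cite{La}), and $\beta_c>0$ for $d\geq3$ (\cite{IS},\cite{Bo}).
\item[(F2)] For $\beta<\beta_c$, the martingale $W_n^\beta$ has an almost surely positive limit (\cite{JL1},\cite{JL2}) and is bounded in $L^r(Q)$ for some $r>1$ (\cite{JL3}).
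\item[(F3)] There is $a<\infty$ such that $p_+(\beta)\leq a\beta$ for all $\beta>0$ (theorem 3.1 in \cite{Va}).
\end{enumerate}

\begin{theorem}\label{th:tr}
Consider the weights (\ref{eq:mod}).
\begin{enumerate}
\item If $\beta>\beta_c$, there is sign disorder whenever
\[
0<q<\tfrac12\big(1-e^{p_+(\beta)-\lambda(\beta)}\big).
\]
If $\beta$ is large enough, there is sign disorder for every $q\in\,]0,1[$.
\item If $\beta<\beta_c$ and the endpoint is free, then
\[
Q(Z_n>0\text{ for all }n)\underset{q\to0}{\longrightarrow}1.
\]
In particular, there is sign order for small $q$.
\end{enumerate}
\end{theorem}

For the free endpoint, let $q_c(\beta)$ be the infimum of the concentrations $q>0$ at which sign order fails.

\begin{corollary}
If $d=1$ or $d=2$, then $q_c(\beta)=0$ for every $\beta>0$. If $d\geq3$, then $q_c(\beta)>0$ for $\beta<\beta_c$ and $q_c(\beta)=0$ for $\beta>\beta_c$.
\end{corollary}

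Thus, for these weights, the case of dimension $2+1$ is decided in favour of \cite{KH}. In that dimension, $\lambda(\beta)-p_+(\beta)$ is exponentially small in $\beta^{-2}$ as $\beta\to0$ (\cite{BL},\cite{BN}), so the loss of the sign may well be invisible in simulations.

\begin{rem}\label{rem:open}
We do not treat $\beta=\beta_c$, nor weights that violate (\ref{eq:h1}), such as the two-valued weights of \cite{NSS}. We know of no monotonicity in $q$, so for moderate $\beta>\beta_c$ we make no claim about concentrations beyond the interval of theorem \ref{th:tr}. Sign disorder is obtained in Ces\`aro mean and without a rate.
\end{rem}

\section{Proof of theorem \ref{th:fe}}

With positive weights, a partition function is larger than any of its terms. The following lemma replaces this fact. We write $\partial_v=\partial/\partial X_v$ and $C_0=2\|f\|_\infty$.

\begin{lemma}\label{lem:ac}
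Let $F$ be a function of the weights which is affine in each of them. Let $v_1,\dots,v_k$ be distinct sites such that $F'=\partial_{v_1}\cdots\partial_{v_k}F$ is almost surely nonzero. Then $F\neq0$ almost surely and, for $t>0$,
\begin{gather*}
Q(|F|\leq t|F'|)\leq kC_0t^{1/k},\qquad Q(\ln|F/F'|)\geq-kC_0,\\
Q(|F|^\alpha)\geq\kappa_\alpha^k\,Q(|F'|^\alpha).
\end{gather*}
\end{lemma}

\proof
For $k=1$, $F=F'\cdot(X_{v_1}+R)$, where $F'$ and $R$ do not depend on $X_{v_1}$. For every real $r$, we have $Q(|X+r|\leq t)\leq C_0t$, hence $Q((\ln|X+r|)_-)\leq C_0$. Also $Q(|X+r|^\alpha)\geq\kappa_\alpha$, because $|X-X'|^\alpha\leq|X+r|^\alpha+|X'+r|^\alpha$. The general case follows by differentiating one site at a time.
\qed

\medskip
In particular, $\ln|F|$ has moments of all orders when $F$ is a nonzero multi-affine polynomial. We will often apply the lemma conditionally on the weights outside some layers, to sites of these layers chosen as a function of the conditioning.

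\medskip
\noindent\emph{Proof of theorem \ref{th:fe}.}
We have $\partial_{(L,0)}G_{L+L'}=G_L\,G_{L,L+L'}(0,0)$, a product of independent factors. By lemma \ref{lem:ac}, the sequences $Q(\ln|G_L|)-C_0$ and $\ln(\kappa_\alpha Q(|G_L|^\alpha))$ are superadditive. Moreover
\[
e^{\alpha Q(\ln|G_L|)}\leq Q(|G_L|^\alpha)\leq(2d)^LQ(|X|^\alpha)^{L-1}.
\]
So $p$ and $\Lambda(\alpha)$ exist and are finite, $\alpha p\leq\Lambda(\alpha)$, and $Q(\ln|G_L|)\leq pL+C_0$. The derivative of $G_L$ with respect to the $L-1$ weights of one of its paths is $(2d)^{-L}$, which gives the first bound in (\ref{eq:low}). The second one follows from $Q(G_L)=Q(X)^{L-1}P(\omega_L=0)$.

Let $n\geq3$ and let $y$ be reachable at time $n$. The derivative $\partial_{(n,y)}G_{2n}$ is the product of two independent copies of $G_{0,n}(0,y)$. Therefore
\begin{equation}\label{eq:pp}
Q(\ln|G_{0,n}(0,y)|)\leq pn+C_0.
\end{equation}

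Now let $F$ be $Z_n$ or $G_{0,n}(0,y)$. For $0<j<n$, write $F=\sum_xa(x)X(j,x)$, where $a$ does not depend on layer $j$ and is supported in $[-n,n]^d$. Lemma \ref{lem:ac} and Markov's inequality give
\[
Q\Big(\big|\ln|F|-\ln\max_x|a(x)|\big|>t\Big)\leq C_0e^{-t}+(2n+1)^dQ(|X|^\alpha)e^{-\alpha t}.
\]
Hence, when the layers are revealed one by one, the martingale increments of $\ln|F|$ have $L^r$ norm $O(\ln n)$ for each $r\geq2$. By Burkholder's inequality,
\begin{equation}\label{eq:conc}
\big\|\ln|F|-Q(\ln|F|)\big\|_r\leq C_r\sqrt n\ln n.
\end{equation}
We have $|Z_n|\leq(2n+1)^d\max_y|G_{0,n}(0,y)|$. So (\ref{eq:pp}) and (\ref{eq:conc}) with $r>2d$ give
\[
Q(\ln|Z_n|)\leq pn+O(n^{d/r+1/2}\ln n)=pn+o(n).
\]
Conversely, let $L\in\{n-2,n-1\}$ be even. Then $\partial_{(L,0)}Z_n$ is the product of $G_L$ and of a copy of $Z_{n-L}$, so $Q(\ln|Z_n|)\geq Q(\ln|G_L|)-O(1)$. Thus $Q(\ln|Z_n|)/n\to p$. We conclude by (\ref{eq:conc}) with $r=4$ and the Borel--Cantelli lemma.
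\qed

\section{Proof of theorems \ref{th:at}, \ref{th:sg}}

\subsection{Some preliminary lemmas}

The first lemma is our version of Vargas's lower bound on increments. His variables are independent and identically distributed, and he computes the worst weights exactly. Ours are dependent, and a variance bound takes the place of that computation.

\begin{lemma}\label{lem:inc}
Let $L\geq2$ be even and $\delta>0$. Set
\[
u_L=\alpha Q(\ln|G_L|)-\alpha C_0,\qquad m_L=\tfrac18(2C_0)^{-\alpha}Q(|G_L|^\alpha),\qquad v_L=\ln(\delta m_L)-1.
\]
There is $\epsilon>0$ with the following property. Let $\pi$ be a probability on a finite set $E$, and $\bar\pi$ its image by a map $y:E\to\Z^d$. For $e\in E$, let
\[
U_e=\Big|\sum_xb_e(x)X(0,x)G_{0,L}(x,y(e))\Big|^\alpha,
\]
where the $b_e(x)$ are real numbers and $b_e(y(e))=1$. Then $S=\sum_e\pi(e)U_e$ satisfies
\[
Q(\ln S)\geq u_L,\qquad\text{and}\qquad Q(\ln S)\geq v_L\ \text{ if }\rho^\epsilon(\bar\pi)>\delta.
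\]
\end{lemma}

\proof
We can write $U_e=|G|^\alpha|X(0,y(e))+R|^\alpha$, where $G$ has the law of $G_L$ and $(G,R)$ is independent of $X(0,y(e))$. As in lemma \ref{lem:ac}, $Q(\ln U_e)\geq u_L$ and $\|(\ln U_e)_-\|_2\leq K_L$, where $K_L$ does not depend on $b_e$. By concavity of the logarithm, the same two bounds hold for $S$.

For every $r$, $Q(|X+r|\geq(2C_0)^{-1})\geq1/2$. So, for a large $H$ that does not depend on $b_e$,
\[
Q(U_e\wedge H)\geq\tfrac12Q\big(|G_L/(2C_0)|^\alpha\wedge H\big)\geq2m_L.
\]
Suppose $\rho^\epsilon(\bar\pi)>\delta$. Let $S'\leq S$ be the sum of $\pi(e)(U_e\wedge H)$ over the $e$ with $\bar\pi(y(e))<\epsilon$. Then $Q(S')\geq2\delta m_L$. The variables $U_e,U_{e'}$ are independent if $|y(e)-y(e')|_\infty>2L$, so the variance of $S'$ is at most $H^2(4L+1)^d\epsilon$. Hence
\[
Q(S<\delta m_L)\leq\zeta:=H^2(4L+1)^d(\delta m_L)^{-2}\epsilon.
\]
It follows that $Q(\ln S)\geq\ln(\delta m_L)-\zeta|\ln(\delta m_L)|-K_L\sqrt\zeta$, which exceeds $v_L$ for small $\epsilon$.
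\qed

\medskip
The next lemma says that a sum with one substantial term has a random sign, even when its modulus is known.

\begin{lemma}\label{lem:sign}
For all $A,\gamma>0$ there is $\zeta\in\,]0,1[$ such that, if $R$ is independent of $X$ and $Q(|R|^\alpha)\leq A$, then $V=X+R$ satisfies
\[
Q\Big(\big|Q(\sgn V\mid|V|)\big|>1-\zeta\Big)\leq\gamma.
\]
\end{lemma}

\proof
Otherwise there are counterexamples $R_j$ with $\zeta_j\to0$. By tightness, we may assume that $R_j$ converges in law to some $R$. Translations are continuous in $L^1(\R)$, so the densities $f_j(y)=Q(f(y-R_j))$ converge to $f_\infty(y)=Q(f(y-R))$ in $L^1(\R)$, and almost everywhere along a subsequence. By (\ref{eq:h1}), $f_\infty>0$ almost everywhere. When $X+R_j=y$, the modulus of the conditional mean of the sign is
\[
\theta_j(y)=\frac{|f_j(y)-f_j(-y)|}{f_j(y)+f_j(-y)}.
\]
For almost every $y$, this has a limit smaller than $1$. Hence $\int f_j1_{\theta_j>1-\zeta_j}\to0$, a contradiction.
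\qed

\medskip
The last two lemmas concern the limits of the forms (\ref{eq:exp}). Let $\mathcal S_k$ be the set of arrays $c:\N^k\to\R$ with $\sum|c(\bi)|^\alpha=1$. It is a Polish space for the distance $\sum|c(\bi)-c'(\bi)|^\alpha$. In this setting, a site is a pair $u=(l,i)$ with $1\leq l\leq k$ and $i\in\N$, its layer is $l$, and the $X_u$ are independent copies of $X$. Let
\[
F=F^c=\sum_\bi c(\bi)\prod_{l=1}^kX_{(l,i_l)}.
\]
We write $F_u,F_{uv},\dots$ for its partial derivatives. By (\ref{eq:h2}), almost surely
\begin{equation}\label{eq:dom}
\Big(\sum_\bi|c(\bi)|\prod_l(1+|X_{(l,i_l)}|)\Big)^\alpha\leq\sum_\bi|c(\bi)|^\alpha\prod_l(1+|X_{(l,i_l)}|)^\alpha<\infty,
\end{equation}
so all these series converge absolutely. By lemma \ref{lem:ac}, each of them is almost surely nonzero unless all its coefficients vanish. For $u$ in layer $l$, we set
\[
\cN_l=\sum_{u'\text{ in layer }l}|F_{u'}|^\alpha,\qquad\pi_l(u)=|F_u|^\alpha/\cN_l.
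\]
These quantities do not depend on the weights of layer $l$.

We say that $c$ \emph{splits} if
\begin{equation}\label{eq:split}
F=\sum_iA_i,\qquad A_i=\prod_{l=1}^kY_{i,l},\qquad Y_{i,l}=\sum_{u\in B_{i,l}}a(u)X_u,
\end{equation}
where, for each $l$, the $B_{i,l}$ are disjoint nonempty subsets of layer $l$, and the $a(u)$ are nonzero constants.

\begin{lemma}\label{lem:split}
Let $k\geq3$ and $c\in\mathcal S_k$. Suppose that, for all sites $u,u',v$ in three distinct layers,
\begin{equation}\label{eq:id}
F_vF_{uu'v}=F_{uv}F_{u'v}\qquad Q\text{-a.s.}
\end{equation}
Then $c$ splits.
\end{lemma}

\proof
Both sides of (\ref{eq:id}) are polynomials in the weights $X_{(l,i)}$ with $i\leq K$, and these weights have a density. So the identity remains true when they are given arbitrary values. Letting $K\to\infty$ and using (\ref{eq:dom}), we see that it holds at every finitely supported configuration $x$.

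Fix $\bi$ with $c(\bi)\neq0$. Let $\bi^{l,j}$ be $\bi$ with its $l$-th coordinate replaced by $j$. Let $a_l(j)=c(\bi^{l,j})/c(\bi)$, and let $B_l$ be the support of $a_l$. We claim that
\begin{equation}\label{eq:prod}
c(\bj)=c(\bi)\prod_{l=1}^ka_l(j_l)\qquad\text{whenever $j_b\in B_b$ for some }b.
\end{equation}

Suppose first that $j_b=i_b$, and let $v=(b,i_b)$. Keep finitely many variables, including the sites of $\bi$ and $\bj$, and set the others to $0$. At the indicator function of the sites of $\bi$, the polynomial $F_v$ equals $c(\bi)$. Near this point, (\ref{eq:id}) says that $\partial_u\partial_{u'}\ln|F_v|=0$ for $u,u'$ in different layers. So $F_v$ is locally a product of functions of one layer each, that is,
\[
F_v(x)=c(\bi)\prod_{l\neq b}\sum_ja_l(j)x_{(l,j)}.
\]
Identifying coefficients gives (\ref{eq:prod}) in this case.

In general, let $\bi'=\bi^{b,j_b}$, so that $c(\bi')=c(\bi)a_b(j_b)\neq0$. The first case, with base point $\bi'$, gives
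\[
c(\bj)=c(\bi')\prod_{l\neq b}\frac{c((\bi')^{l,j_l})}{c(\bi')}.
\]
Since $k\geq3$, each $(\bi')^{l,j_l}$ shares a coordinate with $\bi$. By the first case again, the ratios are equal to $a_l(j_l)$. This proves (\ref{eq:prod}).

Thus each point $\bi$ of the support of $c$ lies in a box $B_1\times\dots\times B_k$ which is contained in the support and on which $c$ is a product. Moreover, any point of the support with one coordinate $j_b\in B_b$ lies in this box. If the $b$-th sides of two such boxes meet, this last property shows that their other sides are equal, and then that their $b$-th sides are equal too. The distinct boxes therefore give (\ref{eq:split}).
\qed

\begin{lemma}\label{lem:par}
Let $\epsilon(\cdot)$ be a positive function on $]0,1[$ and let $\gamma>0$. There is $k\geq3$ with the following property. Let $c$ be a random element of $\mathcal S_k$, independent of the weights, which splits almost surely and satisfies
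\begin{equation}\label{eq:unif}
Q\big(\rho^{\epsilon(\delta)}(\pi_l)>\delta\big)\leq\delta\qquad\text{for all }l\leq k,\ \delta\in\,]0,1[.
\end{equation}
Then $Q\big(|Q(\sgn F\mid c)|\big)\leq7\gamma$.
\end{lemma}

\proof
In this proof, tightness and convergence in probability are uniform in $k$, in $l$ and in the law of $c$ subject to (\ref{eq:unif}).

Let $T_l$ be the sum of $|F_uX_u|^\alpha$ over layer $l$, and $T_l^\epsilon$ the same sum restricted to $\pi_l(u)<\epsilon$. Condition on $c$ and on the other layers. Then $T_l/\cN_l$ has mean $Q(|X|^\alpha)$, and $T_l^\epsilon/\cN_l$ has mean $\rho^\epsilon(\pi_l)Q(|X|^\alpha)$. Furthermore, (\ref{eq:unif}) and lemma \ref{lem:ac}, applied to the largest atom of $\pi_l$, show that $\cN_l/|F|^\alpha$ is tight. Consequently
\begin{equation}\label{eq:T}
T_l/|F|^\alpha\text{ is tight},\qquad T_l^\epsilon/|F|^\alpha\underset{\epsilon\to0}{\longrightarrow}0\text{ in probability}.
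\end{equation}
Let $S=\sum_i|A_i|^\alpha$. Since $A_i=\sum_{u\in B_{i,l}}F_uX_u$, we have $|F|^\alpha\leq S\leq T_l$.

\emph{Step 1: a bounded number of terms decide the sign.}
Given $\chi>0$, call $i$ \emph{heavy} if $|A_i|^\alpha\geq\chi S$. There are at most $1/\chi$ heavy indices. Let $F^*$ be the sum of the heavy $A_i$. At most $1/\epsilon$ of the sets $B_{i,1}$ contain an $\epsilon$-atom of $\pi_1$, so
\[
|F-F^*|^\alpha\leq T_1^\epsilon+\chi S/\epsilon.
\]
By (\ref{eq:T}), we can fix $\epsilon$ and then $\chi$ so that $|F-F^*|<|F|$ with probability at least $1-\gamma$. On that event, $\sgn F=\sgn F^*$.

\emph{Step 2: the heavy terms have many factors of random sign.}
Let $\mathcal H$ be the $\sigma$-field generated by $c$ and all the $|Y_{i,l}|$. Given $c$, the $Y_{i,l}$ are independent. Given $\mathcal H$, their signs are therefore independent, with means
\[
\theta_{i,l}=Q\big(\sgn Y_{i,l}\bigm|c,|Y_{i,l}|\big).
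\]
By (\ref{eq:T}), we can fix $\epsilon'$ such that $Q(T_l^{\epsilon'}\geq\chi S)\leq\gamma$. Outside this event, $B_{i,l}$ contains an $\epsilon'$-atom of $\pi_l$ for every heavy $i$.

Condition on $c$ and on the layers other than $l$, and let $u\in B_{i,l}$ be one of the at most $1/\epsilon'$ such atoms. Then $Y_{i,l}=a(u)(X_u+R)$, where
\[
R=\sum_{u'\in B_{i,l}\setminus\{u\}}\frac{F_{u'}}{F_u}X_{u'}.
\]
This variable is independent of $X_u$, and $|R|^\alpha$ has conditional mean at most $Q(|X|^\alpha)/\epsilon'$. Lemma \ref{lem:sign} provides $\zeta$, which does not depend on $k$, such that $|\theta_{i,l}|>1-\zeta$ has conditional probability at most $\gamma\epsilon'$.

Call $l$ \emph{good} if $|\theta_{i,l}|\leq1-\zeta$ for every heavy $i$. We have shown that each $l$ is good with probability at least $1-2\gamma$. By Markov's inequality, at least $k/2$ layers are good with probability at least $1-4\gamma$.

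\emph{Step 3: conclusion.}
The $|A_i|$, the heavy indices and the good layers are $\mathcal H$-measurable. Given $\mathcal H$, the signs of the $A_i$ are independent with means $\prod_l\theta_{i,l}$. If these means were zero, $F^*$ would be conditionally symmetric. Replacing the signs by symmetric ones, one at a time, we get
\[
|Q(\sgn F^*\mid\mathcal H)|\leq\sum_{i\text{ heavy}}\prod_l|\theta_{i,l}|.
\]
Altogether, $Q(|Q(\sgn F\mid c)|)\leq2\gamma+4\gamma+\chi^{-1}(1-\zeta)^{k/2}$. Since $\chi$ and $\zeta$ do not depend on $k$, the last term is at most $\gamma$ for large $k$.
\qed

\subsection{Proof of theorem \ref{th:at}}

We prove a more general statement, which is needed for theorem \ref{th:sg}. By theorem \ref{th:fe},
\[
e_M:=\ln M+\max_{1\leq n\leq3M}|Q(\ln|Z_n|)-pn|=o(M).
\]
For $1\leq l\leq k$ and even $L$, define the shift
\[
\Theta_{l,L}(n,J)=\big(n+L,(t_1,\dots,t_{l-1},t_l+L,\dots,t_k+L)\big).
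\]
Fix $k$. Suppose that for each large $M$ we are given a random pair $(n,J)$, independent of the weights, with $0<t_1<\dots<t_k<n\leq2M$. We write $Q_M$ for the joint law of this pair and of the weights. We call the sequence of pairs \emph{smooth} if, for all fixed $l$ and $L$, the total variation distance between the laws of $(n,J)$ and $\Theta_{l,L}(n,J)$ is $o(1/e_M)$.

\begin{lemma}\label{lem:at}
Assume (\ref{eq:gap}). For every $\delta>0$ there is $\epsilon(\delta)>0$ such that, for every $k$, every smooth sequence and every $l\leq k$,
\[
\limsup_{M\to\infty}Q_M\big(\rho^{\epsilon(\delta)}(\pi_{n,J}^l)>\delta\big)\leq\delta.
\]
\end{lemma}

\proof
For deterministic $(n,J)$, let $\phi(n,J)=Q(\ln\cN_{n,J})$. By (\ref{eq:exp}) and Jensen's inequality in the weights of the layers $t_1,\dots,t_k$,
\[
\alpha Q(\ln|Z_n|)\leq\phi(n,J)+k\ln Q(|X|^\alpha).
\]
On the other hand, $\cN_{n,J}\leq(2n+1)^{dk}\max|c_{n,J}|^\alpha$. Lemma \ref{lem:ac}, applied to the largest coefficient, gives
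\[
\phi(n,J)\leq\alpha Q(\ln|Z_n|)+\alpha kC_0+dk\ln(2n+1).
\]
So $\phi(n,J)-\alpha pn=O(e_M)$ uniformly over $n\leq3M$ and $J$, for fixed $k$. For a smooth sequence, it follows that
\begin{equation}\label{eq:budget}
Q_M\big(\phi(\Theta_{l,L}(n,J))-\phi(n,J)\big)\underset{M\to\infty}{\longrightarrow}\alpha pL.
\end{equation}

We now bound this increment from below, for deterministic $(n,J)$. The array $c_{n,J}$ is a product of $k+1$ independent kernels. Let $(t_0,x_0)=(0,0)$, and let $X'$ be an independent environment, with amplitudes $G'$. In this product, replace $G_{t_{l-1},t_l}(x_{l-1},x_l)$ by
\[
\sum_xG_{t_{l-1},t_l}(x_{l-1},x)X'(0,x)G'_{0,L}(x,x_l).
\]
The resulting array $c'$ has the law of the array associated with $\Theta_{l,L}(n,J)$. Keeping only the $\bx$ with $c_{n,J}(\bx)\neq0$, we obtain
\[
\frac{\sum_\bx|c'(\bx)|^\alpha}{\cN_{n,J}}\geq\sum_\bx\pi_{n,J}(\bx)U_\bx.
\]
Here, given the environment $X$, the $U_\bx$ are as in lemma \ref{lem:inc}, with $y(\bx)=x_l$ and
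\[
b_\bx(x)=G_{t_{l-1},t_l}(x_{l-1},x)/G_{t_{l-1},t_l}(x_{l-1},x_l).
\]
With the $\epsilon$ of that lemma, we get
\[
\phi(\Theta_{l,L}(n,J))-\phi(n,J)\geq u_L+(v_L-u_L)\,Q\big(\rho^\epsilon(\pi_{n,J}^l)>\delta\big).
\]
If $v_L>u_L$, comparison with (\ref{eq:budget}) gives
\[
\limsup_{M\to\infty}Q_M\big(\rho^\epsilon(\pi_{n,J}^l)>\delta\big)\leq\frac{\alpha pL-u_L}{v_L-u_L}.
\]
As $L\to\infty$, $u_L/L\to\alpha p$ and $v_L/L\to\Lambda(\alpha)>\alpha p$. We choose $L$ such that $v_L>u_L$ and the ratio is at most $\delta$. Neither $L$ nor $\epsilon$ depends on $k$, $l$ or the sequence.
\qed

\medskip
For the uniform law on $\{1\leq t<n\leq M\}$, the total variation distance to its shift is $O(L/M)$. This sequence is smooth, and theorem \ref{th:at} follows.
\qed

\subsection{Proof of theorem \ref{th:sg}}

We assume (\ref{eq:gap}). Choose integers $w_M$ with $w_M/e_M\to\infty$ and $N_M=\lfloor M/w_M\rfloor\to\infty$. Under $Q_M$, let $n$ be uniform on $\{M+1,\dots,2M\}$ and, for $1\leq a\leq N_M$, let $\tau_a$ be uniform on $\{(a-1)w_M+1,\dots,aw_M\}$. These variables are independent of each other and of the weights.

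We write $Z=Z_n$ and $\mu=\mu_n$, and $\mu(v)$ for the mass of the paths through a site $v$. For a set $I$ of indices, $c_I$, $\cN_I$ and $\pi_I$ refer to $J=(\tau_a)_{a\in I}$. We denote by $\|\mu\|_I$ the total variation norm of the marginal of $\mu$ at these times.

Any sequence of deterministic sets $I$ of fixed size $k$ gives a smooth sequence. So lemma \ref{lem:at} holds uniformly over such sets. Below, tightness is understood as $M\to\infty$, uniformly in the indices involved. If $\rho^\epsilon(\pi_I^l)\leq\delta$ for all $l$, then $\max\pi_I\geq(1-k\delta)\epsilon^k$. With lemma \ref{lem:ac}, this shows that $\cN_I/|Z|^\alpha$ is tight. Moreover
\[
\|\mu\|_I^\alpha\leq\frac{\cN_I}{|Z|^\alpha}\sum_\bx\pi_I(\bx)\prod_{a\in I}|X(\tau_a,x_a)|^\alpha,
\]
and the sum has mean $Q(|X|^\alpha)^k$. Thus, for sets $I$ of fixed size,
\begin{equation}\label{eq:tight}
\cN_I/|Z|^\alpha\quad\text{and}\quad\|\mu\|_I\quad\text{are tight}.
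\end{equation}

For a signed measure $m$ of mass $1$ on paths and $a\neq a'$, let
\[
\Gamma_{a,a'}(m)=1\wedge\max_{x,y}\big|m(\omega_{\tau_a}=x,\omega_{\tau_{a'}}=y)-m(\omega_{\tau_a}=x)m(\omega_{\tau_{a'}}=y)\big|.
\]
If $\mu(v)\neq0$, let $\mu^v$ be the restriction of $\mu$ to the paths through $v$, divided by $\mu(v)$. For distinct $a,a',b$, let
\[
D_{a,a'|b}=\max_v\,(1\wedge|\mu(v)|)\,\Gamma_{a,a'}(\mu^v),
\]
where $v$ runs over the sites of layer $\tau_b$ with $\mu(v)\neq0$. The measure $\mu^v$ is the product of a measure on the past of $v$ and a measure on its future. Hence
\begin{equation}\label{eq:markov}
\Gamma_{a,a'}(\mu^v)=0\qquad\text{if $v$ is in layer $\tau_b$ and }a<b<a'.
\end{equation}
The next lemma shows that, along suitable times, the order of $a,a',b$ hardly matters. The idea is that a very large weight at $v$ decouples the two sides of $v$, and that a law of large numbers transfers this decoupling to pairs of times on the same side.

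\begin{lemma}\label{lem:ram}
Let $k\geq3$ and $\gamma\in\,]0,1[$. For all large $M$, there is $I\subset\{1,\dots,N_M\}$ of size $k$ such that $Q_M(D_{a,a'|b})\leq6\gamma$ for all distinct $a,a',b\in I$.
\end{lemma}

\proof
\emph{Step 1: reduction to a few sites.}
Given $b$, list the sites of layer $\tau_b$ as $v_1,v_2,\dots$ by decreasing value of $\pi_{\{b\}}$, with a fixed rule for ties. This list does not depend on the weights of that layer. We have
\[
\sum_{j>K}|\mu(v_j)|^\alpha=\frac{\cN_{\{b\}}}{|Z|^\alpha}\sum_{j>K}\pi_{\{b\}}(v_j)|X_{v_j}|^\alpha.
\]
The last sum has conditional mean at most $\rho^{1/K}(\pi_{\{b\}})Q(|X|^\alpha)$. By lemma \ref{lem:at} and (\ref{eq:tight}), we can fix $K$ such that $Q_M(1\wedge\max_{j>K}|\mu(v_j)|)\leq\gamma$ for all large $M$ and all $b$. With $\mathcal E_j=\{|\mu(v_j)|\geq\gamma\}$, this gives
\begin{equation}\label{eq:D}
Q_M(D_{a,a'|b})\leq2\gamma+\sum_{j\leq K}Q_M\big(1_{\mathcal E_j}\Gamma_{a,a'}(\mu^{v_j})\big).
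\end{equation}

\emph{Step 2: raising one weight.}
Fix $j\leq K$ and write $v=v_j$. Replace $X_v$ by an independent variable $\tilde X$ with the law of $X$ conditioned on $X>H$. We still write $Q_M$ for the probability on the enlarged space. The times and the modified environment have a joint law whose density with respect to the original one is at most $1/Q(X>H)$. This bound is finite by (\ref{eq:h1}).

The modified polymer measure is $\tilde\mu=(\mu+s\mu^v)/(1+s)$, where $s=(\tilde X/X_v-1)\mu(v)$. Thus
\[
\tilde\mu-\mu^v=\frac{\mu-\mu^v}{1+s}.
\]
On $\mathcal E_j$, we have
\[
|s|\geq\gamma(H/|X_v|-1),\qquad\|\mu^v\|_{\{a,a'\}}\leq\gamma^{-1}\|\mu\|_{\{a,a',b\}}.
\]
The weight $X_v$ has the law of $X$, and $\Gamma_{a,a'}$ is Lipschitz for $\|\cdot\|_{\{a,a'\}}$ on bounded sets. By (\ref{eq:tight}), we can therefore fix $H$ such that, for all large $M$, all $j\leq K$ and all distinct $a,a',b$,
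\begin{equation}\label{eq:close}
Q_M\big(1_{\mathcal E_j}|\Gamma_{a,a'}(\tilde\mu)-\Gamma_{a,a'}(\mu^{v_j})|\big)\leq\gamma/K.
\end{equation}

\emph{Step 3: choice of the times.}
Fix an integer $r$ and $\theta\in\,]0,\gamma]$ such that
\[
\sqrt{2/r+2\theta}\leq Q(X>H)\,\gamma/K.
\]
Cut $[0,1]$ into finitely many intervals of length at most $\theta$. Colour each triple $a<a'<a''$ of indices by the intervals that contain the four numbers
\begin{gather*}
Q_M\big(\Gamma_{a,a'}(\mu)\Gamma_{a,a''}(\mu)\big),\qquad Q_M(D_{a,a'|a''}),\\
Q_M\big(\Gamma_{a,a''}(\mu)\Gamma_{a',a''}(\mu)\big),\qquad Q_M(D_{a',a''|a}).
\end{gather*}
Since $N_M\to\infty$, Ramsey's theorem gives, for large $M$, a set $I'$ of $\max(k,2r+2)$ indices whose triples all have the same colour.

In $I'$, choose indices $a,b$ and sets $A,B$ of size $r$ in the order $a<A<b<B$. Define
\[
\Delta(m)=\frac1r\sum_{a'\in A}\Gamma_{a,a'}(m)-\frac1r\sum_{a'\in B}\Gamma_{a,a'}(m).
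\]
Expand $r^2Q_M(\Delta(\mu)^2)$. There are $2r$ diagonal terms, each at most $1$. By the first colour, the other terms lie in a common interval $[z,z+\theta]$ with $z\geq0$. Among them, $2r(r-1)$ carry a plus sign and $2r^2$ a minus sign. Hence $Q_M(\Delta(\mu)^2)\leq2/r+2\theta$. The density bound of step 2 then gives $Q_M(|\Delta(\tilde\mu)|)\leq\gamma/K$. By (\ref{eq:markov}) and (\ref{eq:close}),
\[
\frac1r\sum_{a'\in A}Q_M\big(1_{\mathcal E_j}\Gamma_{a,a'}(\mu^{v_j})\big)=Q_M\big(1_{\mathcal E_j}\Delta(\mu^{v_j})\big)\leq3\gamma/K.
\]
Summing over $j$ and using (\ref{eq:D}), we find $a'\in A$ with $Q_M(D_{a,a'|b})\leq5\gamma$. By the second colour, the bound $6\gamma$ holds for every triple of $I'$ in which $b$ is the largest index.

The same argument with the order reversed, using the last two colours, treats the triples in which $b$ is the smallest index. If $b$ is in the middle, $D_{a,a'|b}=0$ by (\ref{eq:markov}). So any $k$ elements of $I'$ will do.
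\qed

\medskip
\noindent\emph{Proof of theorem \ref{th:sg}.}
By summation over dyadic blocks, it is enough to show that
\[
s_M:=\frac1M\sum_{n=M+1}^{2M}|Q(\sgn Z_n)|\longrightarrow0.
\]
Let $\gamma>0$, and let $k$ be given by lemma \ref{lem:par} for the function $\epsilon(\cdot)$ of lemma \ref{lem:at}. By lemma \ref{lem:ram}, there are sets $I_M=\{a_1<\dots<a_k\}$ on which all the variables $D_{a,a'|b}$ tend to $0$ in probability.

For each $l$, label the sites of layer $\tau_{a_l}$ by $\N$, by decreasing value of $\pi_{I_M}^l$. Then $c^M=c_{I_M}/\cN_{I_M}^{1/\alpha}$ is a random element of $\mathcal S_k$. The relabelled weights of these $k$ layers are independent copies of $X$, independent of $(n,c^M)$. By (\ref{eq:exp}), $Z$ is a positive multiple of $F^{c^M}$. Therefore
\begin{equation}\label{eq:sM}
s_M\leq Q_M\big(|Q(\sgn F^{c^M}\mid c^M)|\big).
\end{equation}

The $\epsilon$-atoms of each layer have labels at most $1/\epsilon$. So lemma \ref{lem:at} shows that $(c^M)$ is tight in $\mathcal S_k$. Take a subsequence along which $s_M$ tends to its upper limit and $c^M$ converges in law to some $c$. By Skorokhod's theorem, we may assume that $c^M\to c$ almost surely, and use a single independent family of weights. Apply the bound (\ref{eq:dom}) to $c^M-c$ and integrate over the weights. It shows that $F^{c^M}$ and each of its derivatives converge in probability to those of $F=F^c$. In the same way, the probabilities $\pi_l$ converge in probability in $\ell^1$. Since $F\neq0$ almost surely, (\ref{eq:sM}) gives
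\begin{equation}\label{eq:end}
\limsup_{M\to\infty}s_M\leq Q\big(|Q(\sgn F\mid c)|\big).
\end{equation}

We check the hypotheses of lemma \ref{lem:par}. Up to labelling, the probability $\pi_l$ associated with $c^M$ is $\pi_{\{a_l\}}$, since both are built from the first derivatives of $Z$ in layer $\tau_{a_l}$. The set $\{\pi:\rho^\epsilon(\pi)>\delta\}$ is open for the $\ell^1$ distance. So lemma \ref{lem:at}, for a single time, gives (\ref{eq:unif}).

Next, let $u,u',v$ lie in three distinct layers. If all the coefficients of $F_v$ vanish, (\ref{eq:id}) is trivial. Otherwise $F_v\neq0$ almost surely. In that case $\mu(v)$ converges to $X_vF_v/F\neq0$, and
\[
\mu^v(\text{paths through $u$ and $u'$})-\mu^v(u)\mu^v(u')\longrightarrow X_uX_{u'}\,\frac{F_vF_{uu'v}-F_{uv}F_{u'v}}{F_v^2}
\]
in probability. Since the variables $D$ tend to $0$, this limit vanishes. So (\ref{eq:id}) holds for almost every $c$, and $c$ splits by lemma \ref{lem:split}.

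Lemma \ref{lem:par} and (\ref{eq:end}) now give $\limsup s_M\leq7\gamma$, and $\gamma$ is arbitrary.
\qed

\section{Proof of theorem \ref{th:tr}}

\noindent\emph{Proof of (1).}
We check (\ref{eq:gap}) with $\alpha=1$ and apply theorem \ref{th:sg}. The modulus of $Z_n$ is at most the partition function without signs, so $p\leq p_+(\beta)$. By (\ref{eq:low}),
\[
\Lambda(1)\geq\ln(1-2q)+\lambda(\beta)
\]
for $q<1/2$. This exceeds $p_+(\beta)$ on the stated interval, which is nonempty by (F1).

For every $q$ and every $A>0$, we also have
\[
\kappa_1\geq\tfrac12Q\big(\big||X|-|X'|\big|\big)\geq\tfrac12Q(\eta>A)Q(\eta<0)(e^{\beta A}-1).
\]
Take $A$ larger than the constant in (F3). For large $\beta$, (\ref{eq:low}) gives $\Lambda(1)>p_+(\beta)$, whatever the value of $q$.
\qed

\medskip
\noindent\emph{Proof of (2).}
We compare the signed polymer with a positive one at a slightly lower temperature. Fix $\beta'\in\,]\beta,\beta_c[$. By (F2), $W_n^{\beta'}$ converges in $L^r(Q)$ for some $r\in\,]1,2]$. For $q\leq1/4$, consider the variables of mean one
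\[
Y=e^{\beta\eta-\lambda(\beta)},\qquad Y'=e^{\beta'\eta-\lambda(\beta')},\qquad X^q=\frac{\sigma Y}{1-2q}.
\]
We claim that, for small $q$,
\begin{equation}\label{eq:cmp}
Q(|a+bX^q|^r)\leq Q(|a+bY'|^r)\qquad\text{for all }a,b\in\R.
\end{equation}

To see this, let
\[
\psi(t,x)=(1+|t|)^{2-r}\big(|t+x|^r-|t|^r-r\sgn(t)|t|^{r-1}x\big),
\]
and $\psi(\pm\infty,x)=r(r-1)x^2/2$. The function $\psi$ is continuous on $[-\infty,\infty]\times\R$, and $0\leq\psi(t,x)\leq C(1+x^2)$. For each $t$, it is strictly convex and differentiable in $x$. In particular,
\[
\Psi(t,q)=Q\big(\psi(t,Y'-1)\big)-Q\big(\psi(t,X^q-1)\big)
\]
is continuous on $[-\infty,\infty]\times[0,1/4]$. There is $y_0>0$ such that $Y'-Y$ has the sign of $Y-y_0$. For a strictly convex differentiable $\varphi$, we therefore have, almost surely,
\[
\varphi(Y')-\varphi(Y)>\varphi'(Y)(Y'-Y)\geq\varphi'(y_0)(Y'-Y).
\]
Taking expectations gives $\Psi(t,0)>0$ for all $t\in[-\infty,\infty]$. By compactness, $\Psi(\cdot,q)>0$ for small $q$. This is (\ref{eq:cmp}) for $b=1$ and $a=t-1$, and the general case follows by homogeneity.

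Let $V_n=Z_n/Q(Z_n)$. It is the partition function with weights $X^q$; it is a martingale and has the sign of $Z_n$. The difference $V_n-V_\ell$ is affine in each weight. We replace the weights $X^q$ by weights $Y'$, one site at a time, and use (\ref{eq:cmp}) at each step. This gives, for all small $q$,
\[
\sup_{n\geq\ell}\|V_n-V_\ell\|_r\leq\sup_{n\geq\ell}\|W_n^{\beta'}-W_\ell^{\beta'}\|_r=:\epsilon_\ell\underset{\ell\to\infty}{\longrightarrow}0.
\]

Let $\gamma>0$. By (F2), there is $s>0$ with $Q(\inf_nW_n^\beta\leq s)\leq\gamma$. Choose $\ell$ with $(\epsilon_\ell/s)^r\leq\gamma$. By Doob's inequality,
\[
Q\Big(\sup_{n\geq\ell}|V_n-V_\ell|>s\Big)\leq\gamma.
\]
With probability at least $1-q\ell(2\ell+1)^d$, no negative weight can be reached before time $\ell$. In that case $V_n\geq W_n^\beta$ for all $n\leq\ell$. Combining the three bounds,
\[
Q(Z_n>0\text{ for all }n)\geq1-2\gamma-q\ell(2\ell+1)^d.
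\]
We let $q\to0$ and then $\gamma\to0$.
\qed

\end{document}
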